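\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\st}[1]{\par\bigskip\noindent{\bf #1}.\ }
\newcommand{\pf}{\par\medskip\noindent{\bf Proof}.\ }
\newcommand{\eop}{\hfill$\square$\par}
\newcommand{\rf}[1]{\par\smallskip\noindent{\bf [#1]}\ }

\begin{document}
\title{Graded rings and factorization of birational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this paper we give a short proof of W\l odarczyk's theorem that a
birational map of smooth projective varieties in characteristic zero is
a composite of toroidal blow-ups, blow-downs and flips (Theorems 1, 2
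and 3 below, which are the three theorems of [Wlo1]). To factor the
blow-up of an ideal, we resolve its extended Rees algebra by a single
homogeneous ideal $J$. The factorization is then read off from the
homogeneous components of the powers of $J$. Besides canonical
resolution of singularities, which the earlier proofs also use, we need
only textbook facts on graded rings, blow-ups and toric varieties.

The shortest earlier proof known to us is that of Hu and Keel [H,K]. It
builds a projective $K^*$-variety with two linearizations and compares
their semistable loci before and after resolution. It then quotes the
wall-crossing theorem of [Tha] (see also [D,H]), whose proof rests on
Luna's slice theorem [Lu]. The accounts in [AKMW], [Wlo2] and [A,T2]
also pass through a compactified cobordism, geometric invariant theory
and Luna's results. We keep W\l odarczyk's strategy and do without this
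apparatus. The two ends of the factorization are recognized by a degree
count, so nothing has to be compactified or linearized. Crossing a wall
comes down to changing the exponents of a monomial. No slices are
needed at points with finite stabilizer, because there each variety
inherits its singularities from the previous one. What remains of
Luna's theory is a statement about a fixed point, which we prove in one
paragraph (see Lemma 3).

\st{Acknowledgements}
The idea of factoring a map by resolving a $K^*$-variety is due to
W\l odarczyk [Wlo1]. The spectrum of the extended Rees algebra is an
open part of a construction of Abramovich recorded there, and it is
treated as a cobordism in [Wlo3]. The description of flips by
$\ZZ$-graded rings comes from Reid [R] and Thaddeus ([Tha], \S1).
Example 1 is the toric model of [Mor] and [Wlo1], and the fiber product
in Lemma 5 is used in [Tha] and [Wlo1]. The main step of Lemma 3 is a
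special case of Luna's fundamental lemma; its treatment by completing
homogeneous components is found, in far greater generality, in [A,T1].

\bigskip

We work over an algebraically closed field $K$ of characteristic zero.
Varieties are integral and separated, and points are closed. Fibers
carry their reduced structure, and a point counts as a weighted
projective space. The toric variety of a cone or fan $\Sigma$ is
written $X_\Sigma$ (see [Ful]).

\st{Definition 1}
An {\it elementary algebra} on a variety $Z$ is a quasi-coherent graded
$\cO_Z$-subalgebra $\cA=\bigoplus_{d\in\ZZ}\cA_d$ of $K(Z)[t,t^{-1}]$,
of finite type, such that $\cA_0=\cO_Z$, no $\cA_d$ is zero, and
$\Spec_Z\cA$ is smooth. Its {\it critical set} $F\subset Z$ is the zero
set of the ideal $\sum_{d>0}\cA_d\cA_{-d}$. We put
$$Z^+=\Proj_Z\bigoplus_{d\ge0}\cA_d,\qquad
  Z^-=\Proj_Z\bigoplus_{d\ge0}\cA_{-d}.$$

Let $A$ be the ring of sections of $\cA$ over an affine open set. Over
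that set $Z^+$ is covered by the charts $\Spec A[1/f]_0$, where $f$ is
homogeneous of positive degree. For $Z^-$ one takes $f$ of negative
degree.

\st{Example 1}
Fix $p,q\ge1$, $r\ge0$ and vectors $a=(a_1,\dots,a_p)$,
$b=(b_1,\dots,b_q)$ of positive integers. Let
$$P=K[x_1,\dots,x_p,y_1,\dots,y_q,z_1^{\pm1},\dots,z_r^{\pm1}],$$
with $\deg x_i=a_i$, $\deg y_j=-b_j$ and $\deg z_h=0$. Let $N$ be the
dual of the lattice of Laurent monomials of degree zero. It is the
quotient of $\ZZ^{p+q+r}$ by the integral points of the line
$\QQ(a,-b,0)$. The exponents of $x_i$ and $y_j$ define vectors
$e_i,e'_j\in N$, subject to the single relation
$$w:=\sum a_ie_i=\sum b_je'_j.$$
Let $\sigma$ be the cone they span. Omitting $e_i$ gives a simplicial
cone $\sigma_i^+$, and omitting $e'_j$ gives a simplicial cone
$\sigma_j^-$. A vector $\sum\alpha_he_h+\sum\beta_he'_h$ with
nonnegative coefficients lies in $\sigma_i^+$ exactly when
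$\alpha_i/a_i$ is the least of the numbers $\alpha_h/a_h$, and
similarly for $\sigma_j^-$. Thus the $\sigma_i^+$ and the $\sigma_j^-$
form two subdivisions $\Sigma^+$ and $\Sigma^-$ of $\sigma$. The rings
$P_0$, $P[1/x_i]_0$, $P[1/y_j]_0$ are the coordinate rings of
$X_\sigma$, $X_{\sigma_i^+}$, $X_{\sigma_j^-}$. Hence
$$\Spec P_0=X_\sigma,\qquad \Proj P_{\ge0}=X_{\Sigma^+},\qquad
  \Proj P_{\le0}=X_{\Sigma^-}.$$
The ideal $\sum_{d>0}P_dP_{-d}$ defines the closed orbit
$O\simeq(K^*)^r$ of $X_\sigma$. We record three facts.

\medskip
(i) The images of the standard basis vectors of $\ZZ^{p+q+r}$, with
$e_i$ left out, are a basis of a sublattice $N'\subset N$. The finite
group $N/N'$ is generated by $e_i$. So $X_{\sigma_i^+}$ is the quotient
of a smooth toric variety by a cyclic subgroup of its torus, and so is
$X_{\sigma_j^-}$.

\medskip
(ii) By the criterion above, $\sigma_i^+\cap\sigma_j^-$ is spanned by
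$w$, the $e_h$ with $h\ne i$, and the $e'_h$ with $h\ne j$. Therefore
the coarsest common refinement $\Sigma$ of $\Sigma^+$ and $\Sigma^-$ is
the star subdivision of either fan at $w$. The vector $w$ lies in the
relative interior of $\tau^+=\langle e'_1,\dots,e'_q\rangle$, a face of
every $\sigma_i^+$, and in that of
$\tau^-=\langle e_1,\dots,e_p\rangle$, a face of every $\sigma_j^-$. If
$p=1$, then $\sigma=\sigma_1^+=\tau^+$ and $\Sigma^-=\Sigma$. The case
$q=1$ is symmetric.

\medskip
(iii) The inverse images of $O$ in $X_{\Sigma^+}$, $X_{\Sigma^-}$ and
$X_\Sigma$ are
$$\PP(a)\times O,\qquad \PP(b)\times O,\qquad
  \PP(a)\times\PP(b)\times O,$$
and the maps between them are the projections. Indeed, $w$ is
relatively interior to $\sigma$, while omitting one $e_i$ and one
$e'_j$ gives a proper face of $\sigma$. So the three inverse images are
the orbit closures belonging to $\tau^+$, $\tau^-$ and
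$\langle w\rangle$. Put $N_a=\ZZ^p/(\QQ a\cap\ZZ^p)$ and define $N_b$
likewise. Dividing $N$ by the spans of the three cones gives
$N_a\oplus\ZZ^r$, $N_b\oplus\ZZ^r$ and $N_a\oplus N_b\oplus\ZZ^r$. The
induced fans are those of $\PP(a)$, $\PP(b)$ and $\PP(a)\times\PP(b)$.

\st{Lemma 1}
Let $A$ be a $\ZZ$-graded $K$-algebra with finitely many homogeneous
generators. Let $\fm$ be the ideal they generate, and put
$\fm_0=\fm\cap A_0$. Then $A_0$ is a finitely generated algebra and
each $A_d$ is a finite $A_0$-module. The filtrations $(\fm^\nu)_d$ and
$\fm_0^\nu A_d$ define the same topology on $A_d$.

\pf
Any set of monomials in finitely many variables has finitely many
elements minimal for divisibility (Dickson's lemma). A monomial of
degree $d$ in the generators is a product of one minimal monomial of
degree $d$ and of minimal nonconstant monomials of degree $0$. This
gives both finiteness statements. These factors have bounded length, so
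a long enough monomial of degree $d$ has at least $\mu$ factors of the
second kind. Hence for each $\mu$ and all large $\nu$ we have
$(\fm^\nu)_d\subset\fm_0^\mu A_d\subset(\fm^\mu)_d$.
\eop

\bigskip

{\bf Construction of the intermediate varieties}.

\bigskip

We use canonical resolution in the following form ([B,M]; see also
[Tem], Thm.~1.2.1). {\it Every variety $C$ can be made smooth by a
finite sequence of blow-ups whose centers lie over the singular locus
of $C$, in such a way that every automorphism of $C$ lifts along the
sequence and preserves all the centers.} A standard argument (see
[R,G], 5.1.4) turns the sequence into one blow-up.

\st{Lemma 2}
On every variety $C$ there is an ideal sheaf $J$, trivial on the smooth
locus and invariant under all automorphisms, such that $\Bl_JC$ is
smooth.

\pf
Suppose that an initial part of the resolution is the blow-up
$\rho:C'\to C$ of an invariant ideal $J$ which is trivial on the smooth
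locus. Let $J'$ be the ideal of the next center. For large $\nu$ we
have $\rho_*(J^\nu\cO_{C'})=J^\nu$, and $J'\cdot J^\nu\cO_{C'}$ is
generated by its direct image $J''\subset J^\nu$ ([Har], Ex.~II.5.9 and
Thm.~II.5.17). So $J''\cO_{C'}$ differs from $J'$ by an invertible
factor, and $\Bl_{J'}C'=\Bl_{JJ''}C$. The ideal $JJ''$ is again
invariant and trivial on the smooth locus, and we conclude by
induction.
\eop

\st{Proposition 1}
Let $\pi:X\to X'$ be a birational morphism between smooth projective
varieties which is an isomorphism over a nonempty open set $U$. There
are projective varieties $Y_c$ over $X'$, indexed by $c\in\frac12\ZZ$,
with the following properties.

a) Each $Y_c\to X'$ is an isomorphism over $U$.

b) $Y_c=X$ for $c\gg0$ and $Y_c=X'$ for $c\ll0$.

c) For every integer $n$ the variety $Z=Y_n$ carries an elementary
algebra with $Z^\pm=Y_{n\pm1/2}$ and with no critical point over $U$.

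\noindent The identifications in b) and c) are over $X'$.

\pf
Embed $X$ in a projective space. Since $X'$ is locally factorial,
$\pi^{-1}$ is given locally by regular functions without common factor,
which are unique up to a common unit. They generate an ideal
$I\subset\cO_{X'}$ which is trivial on $U$. Its blow-up is the closure
of the graph of $\pi^{-1}$, that is, $X$. Put $I^d=\cO_{X'}$ for
$d\le0$ and
$$R=\cO_{X'}[t^{-1},It]=\bigoplus_{d\in\ZZ}I^dt^d,\qquad
  C=\Spec_{X'}R.$$
Inverting $t^{-1}$ in $R$ gives $\cO_{X'}[t^{\pm1}]$. Inverting $ft$,
for a nonzero local section $f$ of $I$, gives
$\cO_{X'}[I/f][(ft)^{\pm1}]$, and $\cO_{X'}[I/f]$ is a chart of $X$. So
$C$ is smooth outside the zero set of $(t^{-1},It)$.

Take $J\subset R$ as in Lemma 2. It is invariant under
$t\mapsto\lambda t$ for all $\lambda\in K^*$, hence homogeneous. Write
$J^m=\bigoplus_d(J^m)_dt^d$, where the $(J^m)_d\subset I^d$ are ideals
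on $X'$. By the Nullstellensatz $J\supset(t^{-1},It)^k$ for some
$k\ge1$, and therefore
\begin{equation}\label{ends}
J_d=I^d\qquad\mbox{whenever }|d|\ge k.
\end{equation}
Let $S=\bigoplus_{m\ge0}J^ms^m\subset\cO_{X'}[t^{\pm1},s]$. When $S$ is
graded by $s$, its Proj is the smooth variety $\Bl_JC$. Define
$$S^c=\bigoplus_{m\ge0,\ cm\in\ZZ}(J^m)_{cm}\,t^{cm}s^m,\qquad
  Y_c=\Proj_{X'}S^c.$$
The algebra $S^c$ is the degree zero part of $S$ for the grading
$\deg t=2$, $\deg s=-2c$. It is of finite type by Lemma 1, so $Y_c$ is
a projective variety.

\medskip
a) This holds because $S=\cO_U[t^{\pm1},s]$ over $U$.

\medskip
b) For $|c|\ge k$ and even $m$, equation (\ref{ends}) gives
$$I^{cm}\supset(J^m)_{cm}\supset
 (J_{\lfloor c\rfloor}J_{\lceil c\rceil})^{m/2}=I^{cm}.$$
So $Y_c$ is the blow-up of $I^{2c}$, which is $X$ for $c\ge k$ and $X'$
for $c\le-k$.

\medskip
c) Regard $S$ as an $S^n$-algebra graded by $s$, and let $\cA$ be the
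associated sheaf of algebras on $Z=Y_n$. Its ring of sections over a
standard affine chart $D_+(g)$ is the part $A(g)$ of $S[1/g]$ of
$s$-degree zero. This is the ring of an affine chart of $\Bl_JC$, so it
is finitely generated and smooth. It is graded by $t$, with
$D_+(g)=\Spec A(g)_0$. Over $U$ we have $\cA=\cO_U[t^{\pm1}]$. Hence
$\cA$ is elementary and has no critical point over $U$.

We show that $Z^+=Y_{n+1/2}$; the argument for $Z^-$ is symmetric. We
work over an affine open set $V\subset X'$. Call $d/m$ the {\it slope}
of $ft^ds^m$. The $\cO(V)$-algebra $S$ has finitely many generators of
the forms $t^{-1}$, $ft$ and $ft^ds$, so their slopes lie in
$\ZZ\cup\{\pm\infty\}$. By a {\it monomial} we mean a product of these
generators which has positive $s$-degree. For a monomial $h$ let
$S_{(h)}\subset K(X')$ be the part of $S[1/h]$ of degree zero in both
$t$ and $s$. This ring depends only on which generators occur in $h$.
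Let $\alpha(h)$ and $\beta(h)$ be the least and the greatest of their
slopes. Multiplying a power of $h$ by a power of a generator of extreme
slope, we see:

\medskip
$(*)$ every rational number strictly between $\alpha(h)$ and $\beta(h)$
is the slope of a monomial in which exactly the same generators occur.

\medskip
The variety $Y_{n+1/2}$ is covered by the charts $\Spec S_{(h)}$, where
$h$ is a monomial of slope $n+\frac12$. The variety $Z$ is covered by
the $D_+(g)$, where $g$ is a monomial of slope $n$. The positive part
of $A(g)$ is spanned over $\cO(V)$ by fractions $h/g^\nu$ with $h$ a
monomial of slope $>n$, and every such monomial has a power which
occurs as a numerator. So $Z^+$ is covered by the charts
$\Spec S_{(gh)}$, where $g$ has slope $n$ and $h$ has slope $>n$.

These two lists of rings are the same, because no generator has slope
strictly between $n$ and $n+1$. Indeed, for $g,h$ in the second list we
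have $\alpha(gh)\le n$ and $\beta(gh)\ge n+1$, so $S_{(gh)}$ is in the
first list by $(*)$. Conversely, let $h$ have slope $n+\frac12$. Then
$\alpha(h)\le n<\beta(h)$, so some monomial $g$ in the generators
occurring in $h$ has slope $n$: take a single generator if
$\alpha(h)=n$, and use $(*)$ otherwise. Then $S_{(h)}=S_{(gh)}$. The
birational map between $Z^+$ and $Y_{n+1/2}$ is therefore regular in
both directions.
\eop

\st{Remark}
For sufficiently divisible $m$ the variety $Y_c$ is simply the blow-up
of the ideal $(J^m)_{cm}$ on $X'$. The $Y_c$ are also the relative
quotients of $\Bl_JC$ by $K^*$ in the sense of geometric invariant
theory. This links the construction with the earlier ones, but we use
neither description.

\st{Lemma 3}
Let $\cA$ be an elementary algebra on $Z$ with critical set $F$.

a) The morphisms $Z^\pm\to Z$ are isomorphisms over $Z\setminus F$.

b) For each connected component of $F$ there are data $(a,b,r)$ as in
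Example 1 with the following property. Every point of the component has
an open neighborhood $V\subset Z$ with an \'etale morphism
$V\to X_\sigma$, such that $F\cap V$ is the inverse image of $O$ and
$$Z^\pm\times_ZV=X_{\Sigma^\pm}\times_{X_\sigma}V.$$

\noindent In particular $F$ is smooth and the morphisms $Z^\pm\to Z$
are proper.

\pf
Let $A$ be the ring of sections of $\cA$ over an affine neighborhood of
the point considered.

a) After shrinking, $A$ has a homogeneous unit $u$ of degree $d>0$. The
charts given by $u$ and $u^{-1}$ are both $\Spec A_0$. Every other
chart $\Spec A[1/f]_0$ is the open subset of $\Spec A_0$ where
$f^d/u^{\deg f}\ne0$.

b) Let $\fm_0\subset A_0$ be the ideal of a point of $F$. Since it
contains all $A_dA_{-d}$ with $d>0$, the sum
$\fm=\fm_0\oplus\bigoplus_{d\ne0}A_d$ is a maximal ideal of $A$. Choose
homogeneous elements of $\fm$ giving a basis of $\fm/\fm^2$. They
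define a graded homomorphism $Q\to A$ from a polynomial ring $Q$. Let
$\mathfrak n\subset Q$ be the ideal of the variables.

As $A$ is smooth, the graded maps $Q/\mathfrak n^\nu\to A/\fm^\nu$ are
isomorphisms. Take the parts of degree $d$ and pass to the limit over
$\nu$. By Lemma 1 we obtain
$$Q_d\otimes_{Q_0}\widehat Q_0\;\simeq\;
  A_d\otimes_{A_0}\widehat A_0,$$
where the hats denote completion at $\mathfrak n\cap Q_0$ and at
$\fm_0$. For $d=0$ this says that $Q_0\to A_0$ is \'etale at $\fm_0$.
For all $d$ together it says that $Q\otimes_{Q_0}A_0\to A$ becomes an
isomorphism over $\widehat A_0$. By faithful flatness it is an
isomorphism over the local ring of $\fm_0$. Both sides are finitely
presented $A_0$-algebras. So after shrinking $\Spec A_0$,
\begin{equation}\label{chart}
Q_0\to A_0\ \mbox{ is \'etale}\qquad\mbox{and}\qquad
A=Q\otimes_{Q_0}A_0.
\end{equation}

No $A_d$ vanishes, so $Q$ has variables of both signs. Add $1$ to each
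variable of degree zero, and shrink again so that these become units in
$A_0$. Then (\ref{chart}) holds with a ring $P$ of Example 1 in place
of $Q$. Both Proj and the critical set commute with base change, so we
have the required neighborhood $V$.

Finally, $P\to A$ is \'etale. Hence at every point of $F\cap V$ the
graded space $\fm/\fm^2$ has a basis of degrees $a_i$, $-b_j$ and $0$
($r$ times). This space depends only on the point. Up to order, the
data $(a,b,r)$ are therefore locally constant on $F$.
\eop

\bigskip

We now recall the notions in which the theorems are phrased ([Wlo1],
Definitions 9--13). The {\it basic set} of a birational morphism is the
complement of the largest open set over which it is an isomorphism.

\st{Definition 2}
A variety is {\it toroidal} if it is covered by open sets admitting
\'etale morphisms to affine toric varieties $X_\delta$. It is
{\it quasismooth toroidal} if the cones $\delta$ can be taken
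simplicial. It has {\it cyclic singularities} if moreover each
$X_\delta$ can be taken to be the quotient of a smooth toric variety by
a finite cyclic subgroup of its torus.

\st{Definition 3}
Let $\psi$ be a birational morphism of quasismooth toroidal varieties
with irreducible basic set $L$. It is a {\it toroidal blow-up} if there
are a simplicial cone $\tau$ and a lattice vector $w$ in its relative
interior with the following property. Over a neighborhood of each point
of $L$, the morphism $\psi$ is an \'etale pull-back of the toric
morphism given by the star subdivision at $w$ of a simplicial cone
$\delta$ having $\tau$ as a face. It is {\it simple} if one can always
take $\delta=\tau$. A {\it blow-down} is the same step taken in the
opposite direction.

\st{Definition 4}
Let $W\to Z\leftarrow W'$ be birational morphisms with the same
irreducible basic set $L$, where $Z$ is toroidal and $W,W'$ are
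quasismooth toroidal. They form a {\it simple toroidal flip} if, over a
neighborhood of each point of $L$, they are an \'etale pull-back of one
fixed diagram $X_{\Sigma^+}\to X_\sigma\leftarrow X_{\Sigma^-}$ of
Example 1 with $p,q\ge2$. (Such a diagram is a toric flip in the sense
of [Wlo1].)

\bigskip

By an {\it elementary step} we mean a simple toroidal blow-up,
blow-down or flip in which all fibers of the morphisms are weighted
projective spaces.

\st{Lemma 4}
Let $\cA$ be an elementary algebra on a complete variety $Z$, and
suppose that $Z^+$ has cyclic singularities. Then the birational map
$Z^+\dashrightarrow Z^-$ is a composite of elementary steps between
complete varieties with cyclic singularities. These varieties, and the
middle terms of the flips, have morphisms to $Z$ which commute with the
steps and are isomorphisms over $Z\setminus F$.

\pf
Let $F_1,\dots,F_l$ be the connected components of $F$. They are
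smooth, hence irreducible. For $0\le j\le l$ let $W_j$ be glued from
$Z^-$ over $Z\setminus\bigcup_{i>j}F_i$ and from $Z^+$ over
$Z\setminus\bigcup_{i\le j}F_i$. The two pieces agree over the overlap
$Z\setminus F$ by Lemma 3a), and $W_0=Z^+$, $W_l=Z^-$. For $j\ge1$ let
$Z_j$ be glued in the same way from $W_j$ over $Z\setminus F_j$ and
from $Z\setminus\bigcup_{i\ne j}F_i$ itself. All these varieties are
proper over $Z$, since properness is local on the base. We obtain
morphisms
$$W_{j-1}\longrightarrow Z_j\longleftarrow W_j$$
which are isomorphisms outside $F_j$ and coincide with
$Z^+\to Z\leftarrow Z^-$ near $F_j$.

The part of $W_j$ over $Z\setminus F$ is an open subset of $Z^+$, so it
has cyclic singularities. Over a neighborhood of $F$ the same holds by
Lemma 3b) and Example 1(i). In the same way $Z_j$ is toroidal.

Now take the data of $F_j$. By Example 1(iii) the fibers of our two
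morphisms over points of $F_j$ are $\PP(a)$ and $\PP(b)$, of dimensions
$p-1$ and $q-1$. If $p,q\ge2$, both basic sets equal $F_j$ and we have
a simple toroidal flip. If exactly one of $p,q$ equals $1$, then by
Example 1(ii) one morphism is an isomorphism and the other is a simple
toroidal blow-up with basic set $F_j$. If $p=q=1$, both are
isomorphisms and we omit the step.
\eop

\st{Lemma 5}
Let $W\to Z\leftarrow W'$ be a simple toroidal flip of complete
varieties with basic set $L$. Let $\Gamma$ be the normalization of the
closure of $Z\setminus L$ in $W\times_ZW'$. Then $\Gamma$ is complete
and quasismooth toroidal. Its projections to $W$ and $W'$ are toroidal
blow-ups with weighted projective fibers, and they are isomorphisms
over $Z\setminus L$.

\pf
Completeness and the assertion over $Z\setminus L$ are clear. In
Example 1 the same construction gives $X_\Sigma$, because the
coordinate ring of $X_{\sigma_i^+\cap\sigma_j^-}$ is the normalization
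of the ring generated by those of $X_{\sigma_i^+}$ and
$X_{\sigma_j^-}$. Closure and normalization commute with \'etale base
change. So near each point of $L$ the morphism $\Gamma\to W$ is an
\'etale pull-back of $X_\Sigma\to X_{\Sigma^+}$, which is the star
subdivision at $w$ by Example 1(ii). In particular $\Gamma$ is
quasismooth toroidal.

Let $L^+\subset W$ be the inverse image of $L$. By Example 1(iii) the
fibers of $\Gamma\to W$ over $L^+$ are $\PP(b)$. They have positive
dimension, so $L^+$ is the basic set. It is irreducible, since it is
proper over the irreducible set $L$ with all fibers $\PP(a)$. Thus
Definition 3 holds with $\tau=\tau^+$ and the cones
$\delta=\sigma_i^+$. The other projection is symmetric.
\eop

\st{Theorem 1}
Let a birational morphism $\pi:X\to X'$ between smooth projective
varieties be an isomorphism over an open set $U\subset X'$. Then $\pi$
factors as
$$X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_k=X',$$
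where

$\bullet$ each $X_i$ is complete and has cyclic singularities;

$\bullet$ each induced map $\pi_i:X_i\to X'$ is a morphism, and is an
isomorphism over $U$;

$\bullet$ each step is a simple toroidal blow-up, a simple toroidal
blow-down, or a simple toroidal flip $X_i\to Z_i\leftarrow X_{i+1}$,
and all fibers of its morphisms are weighted projective spaces;

$\bullet$ in the case of a flip, $\pi_i$ and $\pi_{i+1}$ factor through
a common morphism $Z_i\to X'$.

\pf
We may enlarge $U$, so assume that it is nonempty. Take the varieties
$Y_c$ of Proposition 1, and an integer $n_0>0$ with $Y_{n_0+1/2}=X$ and
$Y_{-n_0-1/2}=X'$. Apply Lemma 4 to $Z=Y_n$ for
$n=n_0,n_0-1,\dots,-n_0$ in turn. Its hypothesis on $Z^+=Y_{n+1/2}$
holds at the start because $X$ is smooth, and afterwards by the
previous application. Each variety obtained maps to some $Y_n$, and
hence to $X'$. By parts a) and c) of Proposition 1 these maps are
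isomorphisms over $U$.
\eop

\st{Theorem 2}
Let a birational map $\phi:X\dashrightarrow X'$ between smooth
projective varieties restrict to an isomorphism $U\to U'$ of open
subsets. Then $\phi$ is a composite of elementary steps
$$X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_k=X'$$
between complete varieties with cyclic singularities. There are open
sets $U_i\subset X_i$, with $U_0=U$ and $U_k=U'$, such that each step
maps $U_i$ isomorphically onto $U_{i+1}$.

\pf
Let $\overline X$ be the canonical resolution of the closure of the
graph of $\phi$. It is smooth and projective, and its morphisms to $X$
and $X'$ are isomorphisms over $U$ and $U'$. Factor both by Theorem 1,
and join the two sequences after reversing the first. Take for $U_i$
the inverse image of $U$ or of $U'$.
\eop

\st{Theorem 3}
For $\phi$, $U$ and $U'$ as in Theorem 2, the map $\phi$ is a composite
of toroidal blow-ups and blow-downs between complete quasismooth
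toroidal varieties $X=X_0,X_1,\dots,X_k=X'$, and all their fibers are
weighted projective spaces. Again there are open sets
$U_i\subset X_i$, with $U_0=U$ and $U_k=U'$, which the steps identify.

\pf
Replace each flip in Theorem 2 by the two morphisms of Lemma 5. By
construction the basic set of a flip does not meet the image of $U_i$,
so these open sets are preserved.
\eop

\st{Remark}
The smoothness of $X$ enters the construction only to confine the
singularities of $C$ to the zero set of $(t^{-1},It)$. The quotient of
$R$ by this ideal lies in degree zero. This is why resolution changes
only finitely many homogeneous components, as in (\ref{ends}), and so
leaves $X$ and $X'$ in place.

\vspace*{1cm}

\noindent{\bf REFERENCES}

\rf{AKMW} Abramovich, D., Karu, K., Matsuki, K., W\l odarczyk, J.
{\it Torification and factorization of birational maps},
J. Amer. Math. Soc. 15 (2002), 531--572.

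\rf{A,T1} Abramovich, D., Temkin, M.
{\it Luna's fundamental lemma for diagonalizable groups},
arXiv:1505.00754.

\rf{A,T2} Abramovich, D., Temkin, M.
{\it Functorial factorization of birational maps for qe schemes in
characteristic 0}, arXiv:1606.08414.

\rf{B,M} Bierstone, E., Milman, P.
{\it Canonical desingularization in characteristic zero by blowing up
the maximum strata of a local invariant},
Invent. Math. 128 (1997), 207--302.

\rf{D,H} Dolgachev, I., Hu, Y.
{\it Variation of geometric invariant theory quotients},
Publ. Math. IH\'ES 87 (1998), 5--56.

\rf{Ful} Fulton, W. {\it Introduction to Toric Varieties},
Ann. of Math. Stud. 131, Princeton Univ. Press, 1993.

\rf{Har} Hartshorne, R. {\it Algebraic Geometry},
Springer-Verlag, 1977.

\rf{H,K} Hu, Y., Keel, S.
{\it A GIT proof of W\l odarczyk's weighted factorization theorem},
arXiv:math/9904146.

\rf{Lu} Luna, D. {\it Slices \'etales},
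Bull. Soc. Math. France, M\'emoire 33 (1973), 81--105.

\rf{Mor} Morelli, R. {\it The birational geometry of toric varieties},
J. Algebraic Geom. 5 (1996), 751--782.

\rf{R} Reid, M. {\it What is a flip?},
colloquium talk, Univ. of Utah, 1992.

\rf{R,G} Raynaud, M., Gruson, L.
{\it Crit\`eres de platitude et de projectivit\'e},
Invent. Math. 13 (1971), 1--89.

\rf{Tem} Temkin, M.
{\it Functorial desingularization of quasi-excellent schemes in
characteristic zero: the nonembedded case},
Duke Math. J. 161 (2012), 2207--2254.

\rf{Tha} Thaddeus, M. {\it Geometric invariant theory and flips},
J. Amer. Math. Soc. 9 (1996), 691--723.

\rf{Wlo1} W\l odarczyk, J.
{\it Birational cobordisms and factorization of birational maps},
J. Algebraic Geom. 9 (2000), 425--449; arXiv:math/9904074.

\rf{Wlo2} W\l odarczyk, J.
{\it Simple constructive weak factorization}, arXiv:math/0601649.

\rf{Wlo3} W\l odarczyk, J.
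{\it Functorial resolution by torus actions}, arXiv:2203.03090.

\end{document}
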